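\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sim}{\operatorname{Sim}}
\newcommand{\rep}{\operatorname{rep}}

\title{Additive slopes inducing stability data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorodentsev, Kuleshov and Rudakov asked how far an additive slope can be recovered from a see-saw ordering. We answer this question for abelian length categories. The semistable objects of any one class are always those of an integral slope. The whole stability data comes from an integral slope if the category has rank at most two, or if there are at most four phases. Both bounds are sharp, even for slopes with values in an arbitrary ordered field. In general the problem is universal, already for quivers of type $A$: the existence of a real slope is complete for the existential theory of the reals, and the existence of an integral slope is equivalent to Hilbert's tenth problem over $\bQ$.
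\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The classical notions of stability compare ratios of additive invariants. Mumford used degree divided by rank for vector bundles on a curve \cite{Mumford}. Gieseker replaced the degree by the Hilbert polynomial in order to treat sheaves on surfaces \cite{Gieseker}. King's condition for modules \cite{King} and Bridgeland's central charges \cite{Bridgeland} are of the same kind. In the construction of moduli spaces by geometric invariant theory, the additive invariants also supply the linearization.

Rudakov observed that the formal theory needs only an ordering of the nonzero objects with the see-saw property \cite{Rudakov}. We call such an ordering a \emph{stability function}. Gorodentsev, Kuleshov and Rudakov went one step further and kept only the semistable subcategories and the Harder--Narasimhan (HN) filtrations, which form a \emph{stability data}. This gives two implications,
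\begin{equation}\label{eq:two-steps}
  \text{additive slope}\ \Longrightarrow\ \text{stability function}\ \Longrightarrow\ \text{stability data},
\end{equation}
and they asked to what extent these can be reversed \cite[p.~753]{GKR}; see also \cite[Section~1]{LQ}. For length categories, Li and Qu settled the second implication. They gave a criterion by linear equations and inequalities \cite[Theorem~3.9]{LQ}, and proved that wideness of the semistable subcategories suffices for six phases but not for seven \cite[Theorem~4.9 and Example~4.10]{LQ}. We treat the first implication: given a stability function, is there an additive slope with the same semistable objects, in the same order?

Several earlier results are close to this question. Igusa studied maximal green sequences that no central charge induces \cite{Igusa}. Such a sequence need not come from a stability function either, as the $D_4$ example in \cite[Section~5]{LQ} shows. Br\"ustle, Smith and Treffinger constructed stability functions from nonlinear paths of weights \cite[Theorem~4.8]{BST}. At the level of functions, the difference between slopes and see-saw orderings parallels that between Chew's weighted utility and Dekel's betweenness preferences \cite{Chew,Dekel}. A nonlinear function may, however, have the same stability data as a slope. Finally, Felsner, Pilz and Schnider compared line arrangements with arrangements of approaching pseudo-lines, whose allowable sequences are recognized by linear programming \cite{FPS}. This is a planar analogue of the first implication in \eqref{eq:two-steps}.

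A \emph{slope} over an ordered field $\bF$ is a ratio $d/r$ of homomorphisms $d,r:K_0(\cA)\to\bF$ with $r$ positive on nonzero objects. It is \emph{integral} if $d$ and $r$ take values in $\bZ$. Slopes over ordered fields include the lexicographic vector slopes (Lemma~\ref{lem:lexicographic}). Our positive results produce integral slopes, while the examples proving sharpness exclude slopes over every ordered field.

The first result says that nothing is lost if one class is considered at a time.

\begin{theorem}\textup{\textbf{(Theorem~\ref{thm:one-class} and Corollary~\ref{cor:moduli})}}
  Let $\mu$ be a stability function on an abelian length category $\cA$, and let $\alpha$ be the class of a nonzero object. Some integral slope has the same semistable objects and the same stable objects of class $\alpha$ as $\mu$. In particular, over a finite-dimensional algebra over an algebraically closed field, the $\mu$-semistable modules of class $\alpha$ have a projective coarse moduli space.
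\end{theorem}

For the whole stability data, the answer depends on the rank of $K_0(\cA)$ and on the number of phases. We find the exact bound for each.

\begin{theorem}\textup{\textbf{(Proposition~\ref{prop:rank-two} and Example~\ref{ex:rank-three})}}
  If $K_0(\cA)$ has rank at most two, the stability data of every stability function is induced by an integral slope. There is a stability function on the representations of a connected acyclic quiver with three vertices whose stability data is induced by no slope.
\end{theorem}

\begin{theorem}\label{thm:intro-four}\textup{\textbf{(Theorem~\ref{thm:four} and Example~\ref{ex:five})}}
  A stability data with at most four phases on an abelian length category is induced by an integral slope if and only if its semistable subcategories are wide. In particular, this holds whenever it is induced by a stability function. On a quiver of type $A_7$ there is a stability function with five phases whose stability data is induced by no slope.
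\end{theorem}

The rank may be infinite in Theorem~\ref{thm:intro-four}. The proof records the stable objects of the two middle phases in a weighted directed graph on the simple objects. Wideness forces consecutive arrows to have equal weights, and this allows us to use the same four slope values $0,3,4,6$ in every case. Together with the results of Li and Qu, the theorem determines for each number of phases which of the three conditions ``wide'', ``induced by a stability function'' and ``induced by a slope'' coincide.

One might hope for a linear criterion for the first implication in \eqref{eq:two-steps}, like the one for the second. The last result shows that the conditions on a slope can be arbitrary polynomial conditions.

\begin{theorem}\textup{\textbf{(Theorem~\ref{thm:universality} and Corollary~\ref{cor:decision})}}
  Consider stability data on quivers of type $A$ that are induced by stability functions.
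  \begin{enumerate}
    \item Deciding whether such a stability data is induced by a slope is complete for the existential theory of the reals.
    \item There is an algorithm deciding whether it is induced by an integral slope if and only if there is an algorithm deciding whether an integer polynomial has a rational zero.
  \end{enumerate}
\end{theorem}

The reduction follows the pattern of the universality theorems of Mn\"ev, Shor and Richter-Gebert \cite{Mnev,Shor,RG}, and of Sturmfels' theorem on rational realizations \cite{Sturmfels}. The role of von Staudt's quadrilateral sets is played by the six indecomposable representations of an $A_3$ quiver.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:rank} treats a single class and the rank bound. Section~\ref{sec:four} proves the four-phase theorem. Section~\ref{sec:universal} proves universality and deduces the five-phase example.

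\subsection*{Notation}
Throughout, $\cA$ is a nonzero, essentially small abelian length category, and subcategories are full and closed under isomorphisms. We write $\Sim\cA$ for a set of representatives of the simple objects, $m_S(M)$ for the multiplicity of $S\in\Sim\cA$ in $M$, and $\ell(M)$ for the length of $M$. The classes of the simple objects form a basis of $K_0(\cA)$. A \emph{positive class} is the class of a nonzero object, and $\beta\leq\alpha$ refers to coordinates in this basis. For a homomorphism $f$ on $K_0(\cA)$ we abbreviate $f([M])$ to $f(M)$. Without further qualification, \emph{simple} means simple in $\cA$. For a quiver $Q$, $\rep Q$ is the category of finite-dimensional representations over an arbitrary fixed field.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stability data and see-saw orderings}

\begin{definition}[{\cite[Definition~2.4]{GKR}}]
  A \emph{stability data} on $\cA$ is a family $(\Pi_\varphi)_{\varphi\in\Phi}$ of nonzero extension-closed subcategories, indexed by a totally ordered set of \emph{phases}, with the following properties.
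  \begin{enumerate}
    \item $\Hom(\Pi_\psi,\Pi_\varphi)=0$ for $\psi>\varphi$.
    \item Each nonzero $M$ has a filtration $0=M_0\subsetneq\cdots\subsetneq M_s=M$ with $M_j/M_{j-1}\in\Pi_{\psi_j}$ and $\psi_1>\cdots>\psi_s$.
  \end{enumerate}
\end{definition}

We call $\psi_1,\ldots,\psi_s$ the \emph{HN phases} of $M$, and $M_1$ its \emph{first HN subobject}. By (1), the HN phases of a subobject of an object of $\Pi_\varphi$ are at most $\varphi$, and those of a quotient are at least $\varphi$. Every simple object lies in some $\Pi_\varphi$.

A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. If $\Pi_\varphi$ is wide, it is a length category, and we call its simple objects \emph{stable of phase $\varphi$}.

A \emph{stability function} is an isomorphism-invariant map $\mu$ from the nonzero objects to a totally ordered set with the \emph{see-saw property}: for each exact sequence $0\to L\to M\to N\to0$ of nonzero objects, the values $\mu(L),\mu(M),\mu(N)$ are strictly increasing, all equal, or strictly decreasing \cite{Rudakov}. An object $M\ne0$ is \emph{$\mu$-semistable} if $\mu(L)\leq\mu(M)$ for all $0\ne L\subsetneq M$, and \emph{$\mu$-stable} if these inequalities are strict.

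The $\mu$-semistable objects of a given value form, together with $0$, a wide subcategory. The nonzero subcategories so obtained form a stability data \cite[Theorem~2.13 and Proposition~2.20]{BST}. We say that $\mu$ \emph{induces} this stability data, and we identify stability data that differ by an order-preserving relabelling of the phases.

We use two lemmas of Li and Qu, and include their short proofs.

\begin{lemma}[{\cite[Lemma~2.4]{LQ}}]\label{lem:recognition}
  Let $(\Pi_\varphi)_{\varphi\in\Phi}$ be a stability data. Suppose that a stability function $\mu$ has a constant value $t_\varphi$ on the nonzero objects of each $\Pi_\varphi$, and that $t_\varphi$ is strictly increasing in $\varphi$. Then $\mu$ induces $(\Pi_\varphi)_{\varphi\in\Phi}$.
\end{lemma}

\begin{proof}
  If $M$ has HN phases $\psi_1>\cdots>\psi_s$, see-saw gives $\mu(M)\leq t_{\psi_1}$, with strict inequality for $s>1$. So for $s>1$ the first HN subobject destabilizes $M$. If $M\in\Pi_\varphi$, the same inequality applied to a nonzero subobject $L$ gives $\mu(L)\leq t_\varphi$.
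\end{proof}

\begin{lemma}[{\cite[Lemma~3.7]{LQ}}]\label{lem:class}
  The value $\mu(M)$ of a stability function depends only on the class of $M$ in $K_0(\cA)$.
\end{lemma}

\begin{proof}
  Let $0\to L\to M\to N\to0$ be exact with nonzero terms, and put $D=L\oplus N$. Then $M\oplus D$ is an extension of $D$ by $D$, so $\mu(M\oplus D)=\mu(D)$. See-saw for the split sequence gives $\mu(M)=\mu(D)$. The same argument applies to $0\to L\oplus R\to M\oplus R\to N\to0$ for any $R$. Repeating it replaces $M$ by the sum of its composition factors.
\end{proof}

We may therefore evaluate $\mu$ on positive classes. For positive classes $\beta$ and $\gamma$, the values $\mu(\beta),\mu(\beta+\gamma),\mu(\gamma)$ are strictly monotone or all equal.

Our examples use the following form of the construction in \cite[Theorem~4.8]{BST}; compare \cite{Dekel}.

\begin{lemma}\label{lem:curves}
  For each $S\in\Sim\cA$, let $f_S:\bR\to\bR$ be a continuous strictly decreasing function with a zero. For $M\ne0$, the function $f_M=\sum_Sm_S(M)f_S$ has a unique zero $\mu(M)$, and $\mu$ is a stability function.
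\end{lemma}

\begin{proof}
  The function $f_M$ is continuous and strictly decreasing. It is positive far to the left and negative far to the right, so it has a unique zero. For an exact sequence $0\to L\to M\to N\to0$ of nonzero objects and $t=\mu(M)$, we have $f_L(t)=-f_N(t)$. Hence $\mu(L)$ and $\mu(N)$ both equal $t$ or lie on opposite sides of $t$.
\end{proof}

\subsection{Additive slopes}

\begin{definition}
  A \emph{slope over an ordered field $\bF$} is a function $M\mapsto d(M)/r(M)$ on nonzero objects, where $d,r:K_0(\cA)\to\bF$ are homomorphisms and $r(S)>0$ for all $S\in\Sim\cA$. It is \emph{integral} if $d$ and $r$ take values in $\bZ$.
\end{definition}

A slope is a stability function. By Lemma~\ref{lem:recognition}, a slope over $\bF$ inducing $(\Pi_\varphi)_{\varphi\in\Phi}$ is given by a solution in $\bF$ of the system
\begin{equation}\label{eq:slope-system}
  \left\{\begin{aligned}
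    r(S)&>0 &&(S\in\Sim\cA),\\
    t_\varphi&<t_\psi &&(\varphi<\psi),\\
    d(M)&=t_\varphi\,r(M) &&(M\in\Pi_\varphi)
  \end{aligned}\right.
\end{equation}
in the unknowns $d(S)$, $r(S)$ and $t_\varphi$. If $\Phi$ is finite and $K_0(\cA)$ has finite rank, finitely many of these conditions imply the rest.

Gorodentsev, Kuleshov and Rudakov work with vector-valued slopes of Gieseker type, which we describe as follows. Let $h_0,\ldots,h_q:K_0(\cA)\to\bZ$ be homomorphisms. Assume that for each $M\ne0$ some $h_i(M)$ is nonzero and that the first nonzero one, $h_s(M)$, is positive. The \emph{lexicographic slope} of $M$ is the tuple
\[
  \Bigl(s,\ \frac{h_{s+1}(M)}{h_s(M)},\ \ldots,\ \frac{h_q(M)}{h_s(M)}\Bigr),
\]
and these tuples are compared lexicographically.

\begin{lemma}\label{lem:lexicographic}
  Each lexicographic slope orders the nonzero objects in the same way as some slope over an ordered field. If $\Phi$ is finite and $K_0(\cA)$ has finite rank, a stability data is induced by a lexicographic slope if and only if it is induced by an integral slope.
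\end{lemma}

\begin{proof}
  Order $\bQ(u,v)$ so that $u$ exceeds every rational number and $v$ exceeds every element of $\bQ(u)$. Put $P_M(T)=\sum_ih_i(M)T^{q-i}$, and let $p_M$ be the monic multiple of $P_M$. Set $d(M)=P_M(u)$ and $r(M)=P_M(v)$. The difference $d(M)/r(M)-d(N)/r(N)$ has the sign of
  \[
    p_M(u)p_N(v)-p_N(u)p_M(v).
  \]
  If $\deg p_M<\deg p_N$, this is positive. If the degrees agree, it has the sign of $p_M(u)-p_N(u)$. This is the lexicographic comparison.

  In the finite case, a lexicographic slope thus gives a solution of the finite system \eqref{eq:slope-system} in $\bQ(u,v)$. Substitute a large rational number for $u$, and then a sufficiently large one for $v$. This preserves the equations and the finitely many strict inequalities. Clearing denominators gives an integral slope. Conversely, an integral slope is lexicographic, with $(h_0,h_1)=(r,d)$.
\end{proof}

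\begin{remark}
  Without finite length, Lemma~\ref{lem:class} fails and there is an elementary obstruction. On the projective line, order the sheaves of positive rank by degree divided by rank. Place the torsion sheaves above them, ordered by the average over their composition factors of a nonconstant real function on points. This ordering has the see-saw property, but it separates skyscraper sheaves of the same class. For length categories there is no obstruction of this kind.
\end{remark}

\section{Slopes for one class and rank bounds}\label{sec:rank}

\subsection{A slope for a fixed class}

We combine Lemma~\ref{lem:class} with Gordan's theorem of the alternative, as in the proof of \cite[Theorem~3.9]{LQ}. Gordan's theorem says that for finitely many vectors in a rational vector space, either some linear form is positive on all of them, or some nontrivial nonnegative rational combination of them vanishes.

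\begin{theorem}\label{thm:one-class}
  Let $\mu$ be a stability function on $\cA$ and $\alpha$ a positive class. There is a homomorphism $\theta:K_0(\cA)\to\bZ$ such that, for every positive class $\beta\leq\alpha$, the number $\theta(\beta)$ is positive, zero or negative according as $\mu(\beta)$ is greater than, equal to or less than $\mu(\alpha)$. In particular, $\mu$ and $\theta/\ell$ have the same semistable objects and the same stable objects of class $\alpha$.
\end{theorem}

\begin{proof}
  Divide the finitely many positive classes $\beta\leq\alpha$ into sets $E_+$, $E_0$ and $E_-$, according as $\mu(\beta)$ is greater than, equal to or less than $\mu(\alpha)$. Let $V$ be the rational span of the simple classes occurring in $\alpha$, and let $W\subseteq V$ be the span of $E_0$.

  Suppose that a nontrivial nonnegative combination of $E_+$ lies in $W$. Clear denominators, move the negative terms, and add $\alpha\in E_0$ to both sides. We obtain $\beta+\gamma=\gamma'$, where $\beta$ is a nonempty sum of elements of $E_+$, and $\gamma,\gamma'$ are nonempty sums of elements of $E_0$. See-saw gives $\mu(\beta)>\mu(\alpha)=\mu(\gamma)=\mu(\gamma')$. It also gives $\mu(\beta+\gamma)>\mu(\gamma)$, a contradiction.

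  By Gordan's theorem in $V/W$, some linear form $\theta$ on $V$ vanishes on $E_0$ and is positive on $E_+$. Scale it to be integral, and extend it by zero on the other simple classes. If $\beta\in E_-$, then $\alpha-\beta\in E_+$ by see-saw, so $\theta(\beta)=-\theta(\alpha-\beta)<0$. The last assertion follows because every subobject of an object of class $\alpha$ has class at most $\alpha$.
\end{proof}

\begin{corollary}\label{cor:moduli}
  Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field, and let $\mu$ be a stability function on its finite-dimensional modules. For each positive class $\alpha$, the $\mu$-semistable modules of class $\alpha$, up to equality of their stable factors, have a projective coarse moduli space.
\end{corollary}

\begin{proof}
  Choose $\theta$ as in Theorem~\ref{thm:one-class}. For a semistable module $M$ of class $\alpha$, the nonzero submodules $L$ with $\mu(L)=\mu(M)$ are those with $\theta(L)=0$. So $\mu$ and $\theta$ give the same stable factors. King proved that the semistable modules of a fixed class for an integral weight, up to equality of their stable factors, have a projective coarse moduli space \cite{King}. In his sign convention the weight is $-\theta$.
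\end{proof}

\subsection{Rank at most two}

\begin{proposition}\label{prop:rank-two}
  If $K_0(\cA)$ has rank at most two, every stability function orders the nonzero objects in the same way as an integral slope. If $\Sim\cA=\{S_1,S_2\}$ and $\mu(S_1)<\mu(S_2)$, one can take the slope $m_{S_2}/\ell$.
\end{proposition}

\begin{proof}
  If all simple objects have the same value, then $\mu$ is constant and we take $0/\ell$. Otherwise we may assume $\mu(S_1)<\mu(S_2)$. See-saw gives $\mu(c\beta)=\mu(\beta)$ for integers $c\geq1$, so proportional classes have equal values. Suppose that $m_{S_2}/\ell$ is smaller on $\beta$ than on $\gamma$. Then $\beta$ involves $S_1$, so $\mu(\beta)<\mu(S_2)$. Moreover, $c\gamma=a\beta+b[S_2]$ for integers $a\geq0$ and $b,c\geq1$. Hence $\mu(\gamma)>\mu(\beta)$.
\end{proof}

\subsection{Sharpness of the rank bound}

\begin{example}\label{ex:rank-three}
  Let $Q$ be the quiver $2\rightrightarrows1\leftleftarrows3$, with simple representations $S_1,S_2,S_3$. Put
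  \[
    f_{S_1}(t)=-t,\qquad f_{S_2}(t)=1-t,\qquad
    f_{S_3}(t)=(1-t)\bigl(1+(t-\tfrac25)(t-\tfrac35)\bigr).
  \]
  The derivative of $f_{S_3}$ is $-3t^2+4t-\frac{56}{25}$, which is negative everywhere. Lemma~\ref{lem:curves} gives a stability function $\mu$ on $\rep Q$ with $\mu(S_1)=0$ and $\mu(S_2)=\mu(S_3)=1$.

  For $j\in\{2,3\}$, choose indecomposable representations $X_j(\frac12)$, $X_j(1)$, $X_j(2)$ supported on the vertices $(1,j)$, with dimensions $(2,1)$, $(1,1)$, $(1,2)$. Thus $m_{S_j}/m_{S_1}=p$ on $X_j(p)$. Every proper nonzero subrepresentation has a smaller ratio. By Proposition~\ref{prop:rank-two}, applied to the two Kronecker subquivers, all six representations are $\mu$-stable.

  The values $\mu(X_2(p))=p/(1+p)$ are $\frac13,\frac12,\frac23$. At these points $f_{S_3}-f_{S_2}$ has signs $+,-,+$. Therefore
  \begin{equation}\label{eq:signs}
    \mu(X_3(p))-\mu(X_2(p))\quad\text{has signs }+,-,+\text{ at }p=\tfrac12,\,1,\,2.
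  \end{equation}

  Suppose that a slope $d/r$ over an ordered field induces the same stability data. It then satisfies \eqref{eq:signs} as well. Write $d_i=d(S_i)$ and $r_i=r(S_i)$. After subtracting a multiple of $r$ from $d$, we may assume $d_1=0$. The slope of $X_j(p)$ is then $pd_j/(r_1+pr_j)$. So the difference in \eqref{eq:signs} has the sign of
  \[
    d_3(r_1+pr_2)-d_2(r_1+pr_3).
  \]
  This is an affine function of $p$, and it cannot have signs $+,-,+$. Hence no slope induces the stability data of $\mu$.
\end{example}

The contradiction uses only three strict inequalities between stable objects, so it does not depend on coincidences of phases. Adding isolated vertices gives examples in every finite rank greater than three.

\section{Stability data with at most four phases}\label{sec:four}

In this section $(\Pi_1,\Pi_2,\Pi_3,\Pi_4)$ is a stability data in which every $\Pi_i$ is wide. We allow some $\Pi_i$ to be zero, which covers the case of fewer than four phases. \emph{Duality} means passing to $\cA^{\mathrm{op}}$ and replacing the phase $i$ by $5-i$.

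\subsection{Stable objects of the middle phases}

We begin with two observations. First, let $X$ be stable of phase $i$. The first HN subobject of a proper nonzero subobject of $X$ has phase at most $i$, and it cannot lie in $\Pi_i$. So all HN phases of a proper nonzero subobject of $X$ are less than $i$. Dually, those of a proper nonzero quotient are greater than $i$.

Second, $\Pi_1$ is closed under subobjects, and hence under quotients by wideness. The same holds for $\Pi_4$ by duality. In particular, the stable objects of phases $1$ and $4$ are simple.

Part~(1) of the next lemma is the four-phase case of \cite[Lemma~4.2]{LQ}. Part~(2) uses the pullback argument of \cite[Lemma~4.3]{LQ}.

\begin{lemma}\label{lem:middle}
  Let $T$ be stable of phase $2$ and not simple.
  \begin{enumerate}
    \item The object $T$ has a unique maximal subobject, which lies in $\Pi_1$. Its simple top $S$ has phase $3$ or $4$, and $\ell(T)\leq3$. If $\ell(T)=3$, then $S\in\Pi_4$ and each quotient of $T$ of length two is stable of phase $3$.
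    \item Let $N$ have a unique maximal subobject $N'$. If $N'\in\Pi_1$ and $N/N'\cong S$, then $N$ is a quotient of $T$.
  \end{enumerate}
  Dually, let $U$ be stable of phase $3$ and not simple.
  \begin{enumerate}
    \setcounter{enumi}{2}
    \item The object $U$ has a unique simple subobject $S$, and $U/S\in\Pi_4$. The phase of $S$ is $1$ or $2$, and $\ell(U)\leq3$. If $\ell(U)=3$, then $S\in\Pi_1$ and each subobject of $U$ of length two is stable of phase $2$.
    \item Let $N$ have a unique simple subobject $N'$. If $N'\cong S$ and $N/N'\in\Pi_4$, then $N$ embeds in $U$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) All proper subobjects of $T$ lie in $\Pi_1$. So does their sum, which is therefore the unique maximal subobject.

  Let $Y$ be a nonzero quotient of $T$. Its proper subobjects are images of proper subobjects of $T$, so they lie in $\Pi_1$. Its HN phases are at least $2$. Hence its first HN subobject is $Y$ itself, and $Y$ is stable. It follows that the phases increase strictly along any chain of proper nonzero quotients of $T$. Such a chain starts at phase $2$ and ends at phase at most $4$. This gives the remaining assertions.

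  (2) The pullback $P=T\times_SN$ is an extension of $T\in\Pi_2$ by $N'\in\Pi_1$. It receives no nonzero map from $\Pi_3$ or $\Pi_4$. It does not lie in $\Pi_1$, because $T$ is a quotient of it. So its first HN subobject $P_1$ lies in $\Pi_2$.

  The kernel of $P_1\to T$ lies in $\Pi_2$ by wideness, and in $\Pi_1$ because it embeds in $N'$. It is therefore zero. As $T$ is stable, $P_1\to T$ is an isomorphism. We obtain a map $T\cong P_1\to N$ compatible with the projections to $S$. Its image is not contained in $N'$, so it is surjective.

  Parts (3) and (4) follow by duality.
\end{proof}

By (2), two objects $T$ as in the lemma with the same top $S$ are quotients of each other, and so are isomorphic. We write $T_S$ for this object when it exists. Similarly, $U_S$ denotes the nonsimple stable object of phase $3$ with socle $S$, when it exists.

The next lemma relates the lengths of these objects. It is the main step in the construction of a slope.

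\begin{lemma}\label{lem:five}
  Let $a\in\Pi_1$ and $b\in\Pi_4$ be simple objects for which $U_a$ and $T_b$ exist. If $a$ embeds in $T_b$, or if $b$ is a quotient of $U_a$, then
  \[
    \ell(T_b)+\ell(U_a)=5.
  \]
\end{lemma}

\begin{proof}
  By duality we may assume that $a$ is a subobject of $T=T_b$. Both lengths lie in $\{2,3\}$, so we must show that they differ.

  Suppose $\ell(T)=2$. Then $a$ is the unique simple subobject of $T$, and $T/a\in\Pi_4$. By Lemma~\ref{lem:middle}(4), $T$ embeds in $U_a$. The two objects have different phases, so $\ell(U_a)=3$.

  It remains to exclude $\ell(T)=\ell(U_a)=3$. Assume that this holds.

  \begin{claim}
    The only simple subobject of $T$ is $a$.
  \end{claim}

  \begin{proof}[Proof of the claim]
    If $a'$ is another one, then $T/a'$ is stable of phase $3$ and contains $a$. Thus $T/a'\cong U_a$, which is impossible since $T/a'$ has length two.
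  \end{proof}

  Choose a subobject $T'\subset U_a$ of length two. It contains $a$ and is stable of phase $2$. Let $N$ be the pushout of $T\leftarrow a\to T'$. There are exact sequences
  \[
    0\to a\to T\oplus T'\to N\to0,\qquad 0\to T\to N\to T'/a\to0.
  \]
  By the first, the HN phases of $N$ are at least $2$. Moreover $N\notin\Pi_2$, since otherwise wideness would give $a\in\Pi_2$. Hence $N$ has a stable subobject $V$ of phase $3$ or $4$. As $\Hom(V,T)=0$, the second sequence shows that $V/(V\cap T)$ is the simple object $T'/a$.

  If $V\cap T=0$, then $N=T\oplus V$. The composite $T'\to N\to T$ is then nonzero on $a$. This is impossible, because $T'$ and $T$ are nonisomorphic simple objects of $\Pi_2$.

  So $V$ is not simple, and therefore has phase $3$. By Lemma~\ref{lem:middle}(3), $\ell(V)\leq3$, whence $V\cap T\ne T$. Thus $V\cap T$ is a nonzero object of $\Pi_1$. The same lemma shows that $V$ has only one composition factor outside $\Pi_4$. Hence $V\cap T$ is simple, and it equals $a$ by the claim. Now $V$ has length two and socle $a$, so $V\cong U_a$. This contradicts $\ell(U_a)=3$.
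\end{proof}

\subsection{Construction of the slope}

\begin{theorem}\label{thm:four}
  For a stability data with at most four phases on an abelian length category, the following conditions are equivalent.
  \begin{enumerate}
    \item It is induced by an integral slope.
    \item It is induced by a stability function.
    \item Its semistable subcategories are wide.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The implication (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3) is \cite[Proposition~2.20]{BST}. Assume (3), and put
  \[
    (t_1,t_2,t_3,t_4)=(0,3,4,6).
  \]
  We shall choose positive integers $r(S)$ for $S\in\Sim\cA$ and set $d(S)=t_ir(S)$ for $S\in\Pi_i$. By Lemma~\ref{lem:recognition}, it suffices that every stable object of phase $i$ have slope $t_i$. This is automatic for simple objects, so only the objects $T_S$ and $U_S$ need attention.

  Let $A$ and $B$ be the sets of simple objects of phases $1$ and $4$. Define a weighted directed graph on $A\sqcup B$ as follows.
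  \begin{itemize}
    \item If $b\in B$ and $T_b$ exists, choose one simple subobject $a$ of $T_b$. Draw an arrow $b\to a$ of weight $\ell(T_b)-1$.
    \item If $a\in A$ and $U_a$ exists, choose one simple quotient $b$ of $U_a$. Draw an arrow $a\to b$ of weight $4-\ell(U_a)$.
  \end{itemize}
  Each arrow joins $A$ and $B$ and has weight $1$ or $2$. At most one arrow leaves each vertex. By Lemma~\ref{lem:five}, consecutive arrows have the same weight.

  \begin{claim}
    There is a function $r:A\sqcup B\to\{1,2,4\}$ such that
    \begin{equation}\label{eq:arrow}
      r(b)=w\,r(a)
    \end{equation}
    for each arrow of weight $w$ between $a\in A$ and $b\in B$, in either direction.
  \end{claim}

  \begin{proof}[Proof of the claim]
    Put $r(x)=2$ if no arrow leaves $x$. Otherwise follow the unique maximal directed walk from $x$. All its arrows have the same weight $w$. If the walk ends at a vertex of $B$, put $r(x)=2/w$ for $x\in A$ and $r(x)=2$ for $x\in B$. If it ends in $A$ or never ends, put $r(x)=2$ for $x\in A$ and $r(x)=2w$ for $x\in B$.

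    Consider an arrow $x\to y$. If no arrow leaves $y$, then \eqref{eq:arrow} holds by the choice of $r(x)$. Otherwise the walks from $x$ and $y$ have the same weight and fall under the same case, and \eqref{eq:arrow} holds again.
  \end{proof}

  Let $b\in B$ be such that $T_b$ exists, and let $b\to a$ be its arrow. If $\ell(T_b)=2$, then $r(b)=r(a)$. If $\ell(T_b)=3$, then $r(b)=2r(a)$, and $T_b/a\cong U_{a'}$ for the remaining composition factor $a'\in A$. The only simple quotient of $U_{a'}$ is $b$, so there is an arrow $a'\to b$ of weight $2$, and $r(b)=2r(a')$. In both cases $r(T_b)=2r(b)$ and $d(T_b)=6r(b)$. Thus $T_b$ has slope $3$.

  Let $a\in A$ be such that $U_a$ exists, and let $a\to b$ be its arrow. If $\ell(U_a)=2$, then $r(b)=2r(a)$. If $\ell(U_a)=3$, then $r(b)=r(a)$, and the kernel of $U_a\to b$ is $T_{b'}$ for the remaining composition factor $b'\in B$. The only simple subobject of $T_{b'}$ is $a$, so there is an arrow $b'\to a$ of weight $1$, and $r(b')=r(a)$. In both cases $r(U_a)=3r(a)$ and $d(U_a)=12r(a)$. Thus $U_a$ has slope $4$.

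  It remains to define $r$ on the simple objects $S$ of phases $2$ and $3$. If $S\in\Pi_3$ and $T_S$ exists, then $T_S$ has length two and socle $a\in A$. Put $r(S)=3r(a)$, so that $T_S$ has slope $12r(a)/4r(a)=3$. If $S\in\Pi_2$ and $U_S$ exists, then $U_S$ has length two and top $b\in B$. Put $r(S)=2r(b)$, so that $U_S$ has slope $12r(b)/3r(b)=4$. In all other cases put $r(S)=1$. Every stable object now has the required slope.
\end{proof}

\section{Universality in type \texorpdfstring{$A$}{A}}\label{sec:universal}

\subsection{Stability data attached to systems of equations}

\begin{definition}
  An \emph{ordered system} $\Sigma$ in the variables $x_1,\ldots,x_n$ consists of the conditions $1=x_1<x_2<\cdots<x_n$ and finitely many equations of the forms
  \[
    x_i+x_j=x_k\quad(1\leq i,j<k\leq n),\qquad x_ix_j=x_k\quad(2\leq i,j<k\leq n).
  \]
\end{definition}

Fix an ordered system $\Sigma$, and take the phase set $\Phi=\{*<0<1<\cdots<n\}$. The quiver $1\leftarrow2\to3$ has six indecomposable representations: the simple ones $S_1,S_2,S_3$, and representations $I_1,I_3,P$ with classes
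\begin{equation}\label{eq:block-classes}
  [I_1]=[S_1]+[S_2],\qquad [I_3]=[S_2]+[S_3],\qquad [P]=[S_1]+[S_2]+[S_3].
\end{equation}
For each equation of $\Sigma$ take one copy of this quiver, called a \emph{block}, and assign phases to its indecomposables by the table
\begin{equation}\label{eq:table}
  \renewcommand{\arraystretch}{1.2}
  \begin{array}{c|cccccc}
    &S_1&S_3&P&I_1&I_3&S_2\\\hline
    x_i+x_j=x_k&*&*&0&i&j&k\\
    x_ix_j=x_k&*&0&1&i&j&k
  \end{array}.
\end{equation}
For each phase not yet used, add a block with one vertex and give its simple representation that phase.

Arrange the blocks in a row. Between each two consecutive blocks insert a new vertex, with one arrow into it from the adjacent end of each of the two blocks. Give the simple representations at the new vertices phase $n$. The result is a connected quiver $Q_\Sigma$ of type $A$. We call the indecomposables of the blocks and the simple representations at the new vertices the \emph{marked} objects.

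\begin{proposition}\label{prop:see-saw}
  There is a stability function on $\rep Q_\Sigma$ whose stability data $(\Pi_\varphi)_{\varphi\in\Phi}$ is as follows. For $\varphi\ne n$, the objects of $\Pi_\varphi$ are the direct sums of marked objects of phase $\varphi$. The objects of $\Pi_n$ are those whose composition factors all have phase $n$.
\end{proposition}

\begin{proof}
  Put $\lambda_*=0$ and $\lambda_i=3^i$ for $0\leq i\leq n$. For a marked object $X$ of phase $\varphi$, write $\lambda(X)=\lambda_\varphi$. We choose the functions of Lemma~\ref{lem:curves} so that $\mu(X)=\lambda(X)$ for all marked $X$.

  At a new vertex or a one-vertex block, put $f_S(t)=\lambda(S)-t$. In a three-vertex block, write $p=\lambda(P)$ and $q=\lambda(S_2)$, and for $a\in\{1,3\}$ write $p_a=\lambda(S_a)$ and $q_a=\lambda(I_a)$. By \eqref{eq:table}, we have $0\leq p_a<p<q_a\leq q/3$. Hence
  \[
    0<\frac{q-p}2<q-q_a.
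  \]
  Put $f_{S_2}(t)=q-t$. By these inequalities, there is a strictly decreasing piecewise linear function $f_{S_a}$ with
  \[
    f_{S_a}(p_a)=0,\qquad f_{S_a}(p)=-\frac{q-p}2,\qquad f_{S_a}(q_a)=-(q-q_a).
  \]
  Then $f_P(p)=0$ and $f_{I_a}(q_a)=0$, as required.

  The only proper nonzero subrepresentation of $I_a$ is $S_a$, and those of $P$ are $S_1$, $S_3$ and $S_1\oplus S_3$. So all marked objects are $\mu$-stable.

  Every simple object has value at most $\lambda_n$. Hence $\mu(M)\leq\lambda_n$ for all $M\ne0$, with equality exactly when all composition factors of $M$ have phase $n$. Such objects are semistable.

  Now let $M$ be semistable with $\mu(M)<\lambda_n$. The new vertices are sinks and their simple representations have value $\lambda_n$, so $M$ vanishes at them. Thus $M$ is a direct sum of indecomposables of the blocks. These are stable, so their sum is semistable exactly when they all have the same value.
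\end{proof}

\subsection{The inducing slopes}

Suppose that a slope over $\bF$ induces the stability data of Proposition~\ref{prop:see-saw}, with values $t_*<t_0<\cdots<t_n$. Its \emph{normalized values} are the cross-ratios
\begin{equation}\label{eq:normalized}
  x_i=\frac{(t_1-t_*)(t_i-t_0)}{(t_1-t_0)(t_i-t_*)}\qquad(0\leq i\leq n).
\end{equation}
The function $(t-t_0)/(t-t_*)$ is strictly increasing for $t>t_*$. Hence
\begin{equation}\label{eq:increasing}
  0=x_0<1=x_1<x_2<\cdots<x_n.
\end{equation}

\begin{lemma}\label{lem:coordinates}
  Let $x_0,\ldots,x_n\in\bF$ satisfy \eqref{eq:increasing}. They are the normalized values of an inducing slope over $\bF$ if and only if there are homomorphisms $\delta,\rho:K_0(\rep Q_\Sigma)\to\bF$ such that every marked object $X$ satisfies
  \begin{equation}\label{eq:delta-rho}
    \begin{aligned}
      &\rho(X)=0,\quad \delta(X)<0 &&\text{if $X$ has phase }*,\\
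      &\rho(X)>0,\quad \delta(X)=x_i\rho(X) &&\text{if $X$ has phase }i\in\{0,\ldots,n\}.
    \end{aligned}
  \end{equation}
\end{lemma}

\begin{proof}
  Given a slope $d/r$, take
  \[
    \delta=(t_1-t_*)(d-t_0r),\qquad \rho=(t_1-t_0)(d-t_*r).
  \]
  Conversely, given $\delta$ and $\rho$, put $c=x_n+1$, $d=\rho$ and $r=c\rho-\delta$. Then $r$ is positive on the marked objects, which include all simple objects. The slope $d/r$ takes the values $t_*=0$ and $t_i=1/(c-x_i)$ on the marked objects of phases $*$ and $i$. These values increase strictly with the phase. Each object of $\Pi_\varphi$ is filtered by marked objects of phase $\varphi$, so Lemma~\ref{lem:recognition} applies. Substituting in \eqref{eq:normalized} returns the given $x_i$.
\end{proof}

\begin{theorem}\label{thm:universality}
  Let $\Sigma$ be an ordered system in $n$ variables. The stability data of Proposition~\ref{prop:see-saw} has $n+2$ phases and is induced by a stability function. For every ordered field $\bF$, the tuples $(x_1,\ldots,x_n)$ of normalized values of its inducing slopes over $\bF$ are exactly the solutions of $\Sigma$ in $\bF^n$.
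\end{theorem}

\begin{proof}
  We use Lemma~\ref{lem:coordinates}. The conditions \eqref{eq:delta-rho} for different blocks and new vertices involve disjoint sets of simple classes. They can always be met at a new vertex or a one-vertex block. So it suffices to show that, under \eqref{eq:increasing}, they can be met on a three-vertex block exactly when its equation holds.

  Consider the block of $x_i+x_j=x_k$, and assume \eqref{eq:delta-rho}. Since $\rho(S_1)=\rho(S_3)=0$, the homomorphism $\rho$ has the same positive value on $P,I_1,I_3,S_2$. Apply $\delta$ to the relation
  \[
    [I_1]+[I_3]=[P]+[S_2]
  \]
  and divide by that value. This gives $x_i+x_j=x_0+x_k=x_k$. Conversely, if this equation holds, define $(\delta,\rho)$ by
  \[
    S_1\mapsto(-x_j,0),\qquad S_2\mapsto(x_k,1),\qquad S_3\mapsto(-x_i,0).
  \]
  Its values on $P,I_1,I_3$ are $(0,1),(x_i,1),(x_j,1)$, so \eqref{eq:delta-rho} holds.

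  Consider the block of $x_ix_j=x_k$, and assume \eqref{eq:delta-rho}. Here $\rho(S_1)=0$ and $\delta(S_3)=0$. By \eqref{eq:block-classes},
  \[
    \rho(I_1)=\rho(S_2),\quad \rho(I_3)=\rho(P),\quad \delta(I_1)=\delta(P),\quad \delta(I_3)=\delta(S_2).
  \]
  Therefore
  \[
    x_ix_j=\frac{\delta(I_1)\,\delta(I_3)}{\rho(I_1)\,\rho(I_3)}
    =\frac{\delta(P)\,\delta(S_2)}{\rho(P)\,\rho(S_2)}=x_1x_k=x_k.
  \]
  Conversely, if this equation holds, define $(\delta,\rho)$ by
  \[
    S_1\mapsto(x_i-x_k,0),\qquad S_2\mapsto(x_k,1),\qquad S_3\mapsto(0,x_i-1).
  \]
  The signs are correct because $1<x_i<x_k$. The values on $P,I_1,I_3$ are $(x_i,x_i)$, $(x_i,1)$, $(x_k,x_i)$, so \eqref{eq:delta-rho} holds.
\end{proof}

\subsection{Sharpness of the four-phase bound}

\begin{example}\label{ex:five}
  Take $n=3$ and the equations
  \[
    x_1+x_1=x_2,\qquad x_1+x_1=x_3.
  \]
  The quiver $Q_\Sigma$ has type $A_7$, and the stability data has five phases. It is induced by a stability function. The equations contradict $x_2<x_3$, so no slope over any ordered field induces it. Adding variables that occur in no equation gives such an example for every finite number of phases greater than five.
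\end{example}

\begin{example}
  Take $n=3$ and the equations $x_1+x_1=x_3$ and $x_2x_2=x_3$. The resulting stability data again has five phases and lives on a quiver of type $A_7$. It is induced by a slope over $\bF$ exactly when $2$ is a square in $\bF$. Thus it comes from a real slope but from no integral slope. By Lemma~\ref{lem:lexicographic}, it comes from no lexicographic slope either.
\end{example}

\subsection{Decision problems}

We encode a stability data with wide semistable subcategories on a quiver of type $A$ by the ordered list of its phases, together with the dimension vectors of the indecomposables of each phase.

We use Shor's normal form theorem \cite{Shor}; see also \cite{RG}. It gives a polynomial-time reduction of the existential theory of the reals to real solvability of systems consisting of $1=x_1<\cdots<x_n$ and equations $x_i+x_j=x_k$ or $x_ix_j=x_k$ with $i,j<k$. If such a system contains a product with the factor $x_1$, it has no solution and can be replaced by the system of Example~\ref{ex:five}. So we may assume that the output is an ordered system in our sense.

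\begin{corollary}\label{cor:decision}
  Consider stability data on quivers of type $A$ that are induced by stability functions.
  \begin{enumerate}
    \item Such a stability data is induced by a slope over some ordered field if and only if it is induced by a slope over $\bR$. Deciding this is complete for the existential theory of the reals.
    \item It is decidable whether such a stability data is induced by an integral slope if and only if it is decidable whether an integer polynomial has a rational zero. The same holds for lexicographic slopes.
  \end{enumerate}
\end{corollary}

\begin{proof}
  In \eqref{eq:slope-system} it suffices to let $M$ range over the semistable indecomposables. This gives a system of polynomial size with integer coefficients.

  (1) By Tarski's transfer principle, this system is solvable in some ordered field if and only if it is solvable in $\bR$. So the problem lies in the existential theory of the reals. The quiver $Q_\Sigma$ and its stability data are computed from $\Sigma$ in polynomial time. Hardness therefore follows from Shor's theorem and Theorem~\ref{thm:universality}.

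  (2) An integral slope exists if and only if \eqref{eq:slope-system} has a rational solution. By Lagrange's theorem, a rational number $a$ is positive if and only if $a(y_1^2+y_2^2+y_3^2+y_4^2)=1$ has a rational solution. Taking a sum of squares turns finitely many equations into one. Hence an algorithm for rational zeros decides the existence of an integral slope.

  Conversely, let $f$ be an integer polynomial. Write each variable as a difference of two new variables, both required to exceed $1$. Move the negative terms to the other side, and add $2$ to both sides. The equation $f=0$ becomes $g=h$, where $g$ and $h$ have nonnegative integer coefficients and constant terms at least $2$.

  Compute $g$ and $h$ from $1$ and the new variables, one operation at a time. First form the nonconstant monomials by multiplying variables. Then add monomials and copies of $1$. Call the constant $1$, the variables and the results of the operations the \emph{nodes}. No product has the factor $1$. So whenever the variables exceed $1$, each result exceeds both of its operands.

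  List the finitely many total preorders on the nodes in which $1$ is strictly least, each result is strictly above its operands, and $g$ and $h$ are equivalent. For each such preorder, take one variable for each equivalence class and one equation for each operation. This is an ordered system. The polynomial $f$ has a rational zero if and only if one of these systems has a rational solution. By Theorem~\ref{thm:universality}, this holds if and only if one of the corresponding stability data is induced by an integral slope.

  The assertion on lexicographic slopes follows from Lemma~\ref{lem:lexicographic}.
\end{proof}

\end{document}
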